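\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\patrascu}{P\v{a}tra\c{s}cu}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of the Adaptive 3SUM-Indexing Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $3$SUM-Indexing problem asks us to store two sets of $n$ group elements so that membership in their sumset can be tested quickly. Chung and Larsen proved that adaptive data structures with $S$ cells of $w$ bits need $\Omega(\lg n/\lg(Sw/n))$ probes, for cyclic and XOR groups of quadratic size. They reduce from reachability in butterfly graphs, whose hardness in turn comes from the communication complexity of lopsided set disjointness. We give a direct proof of about a page that relies on no earlier lower bound. It combines the pigeonhole principle with one elementary estimate on random sumsets, and it works for every word size and every abelian group of order at least $n^2$. As a secondary result, we extend the bound to every abelian group of order at least $n^{1+\delta}$.
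\end{abstract}

\section{Introduction}
The $3$SUM problem asks whether a given set of $n$ elements of an abelian group contains a solution to $a+b=c$. Following Gajentaan and Overmars~\cite{GO95} and \patrascu~\cite{P10}, its conjectured quadratic complexity became a standard source of conditional lower bounds. The recent truly subquadratic algorithm of Alman and Vassilevska Williams~\cite{AV26} is a reminder of how much it matters what can be proved unconditionally. For the data structure version of $3$SUM an unconditional lower bound is known, and our purpose is to give it a simple proof.

\paragraph{$3$SUM-Indexing.}
This version is due to Demaine and Vadhan~\cite{DV01} and to Goldstein, Kopelowitz, Lewenstein and Porat~\cite{GKLP17}. We write $A+B=\{a+b : a\in A,\ b\in B\}$, and similarly $A-B$.

\begin{definition}[$3$SUM-Indexing]
Fix a finite abelian group $G$. A data structure for $3$SUM-Indexing maps each input $A_1,A_2\subseteq G$ with $|A_1|=|A_2|=n$ to a memory of $S$ cells of $w$ bits. For each query $z\in G$ it has a decision tree, independent of the input, that probes at most $T$ cells and outputs whether $z\in A_1+A_2$.
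\end{definition}

This is the deterministic cell probe model~\cite{Yao81}. The data structure may be \emph{adaptive}: the address of a probe can depend on the contents of the cells already read. In all groups considered below the answers depend on the input, so $T\ge 1$.

Non-trivial upper bounds come from function inversion~\cite{GGHPV20,KP19,DG26}. On the lower bound side, Golovnev et al.~\cite{GGHPV20} proved $T=\Omega(\lg n/\lg(Sw/n))$ for non-adaptive data structures and left the adaptive case open. Chung and Larsen settled it with the main theorem of their paper:

\begin{theorem}[\cite{CL23}]\label{thm:CL}
There are groups $\Z_m$ with $m=O(n^2)$ and $(\{0,1\}^d,\oplus)$ with $d=2\lg n+O(1)$ over which every data structure for $3$SUM-Indexing with $S\ge n$ cells of $w=\Omega(\lg n)$ bits has $T=\Omega(\lg n/\lg(Sw/n))$.
\end{theorem}

In~\cite{CL23} the condition $S\ge n$ appears in the proof rather than in the statement. Some condition of this kind is necessary, since a single cell of $O(n\lg n)$ bits can hold the entire input.

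The proof in~\cite{CL23} encodes the edges of a butterfly graph in the digits of group elements, and then invokes \patrascu's lower bound for butterfly reachability~\cite{P11}. That bound is obtained by simulating many queries in parallel to solve a structured form of Lopsided Set Disjointness (LSD), and appealing to the communication lower bound for LSD~\cite{MNSW98,P11}. Chung and Larsen also give a second argument, designed for groups of order $n^{1+\delta}$. It skips the butterfly, but still needs the LSD lower bound, the parallel simulation and a digit encoding. We know of no other proof.

\subsection{Our Contributions}
Our main contribution is a self-contained proof of Theorem~\ref{thm:CL} with no reduction, no communication game and no encoding into digits. It gives the following more general statement.

\begin{theorem}\label{thm:main}
Let $n\ge 3$ and let $G$ be any abelian group with $|G|\ge n^2$. Every data structure for $3$SUM-Indexing over $G$ with $Sw\ge n$ has
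\[
T>\min\left\{\frac{\lg(n/12)}{\lg(25Sw/n)},\ \frac{n}{4w}\right\}.
\]
\end{theorem}

Theorem~\ref{thm:CL} follows, for every $m\ge n^2$ and every $d\ge 2\lg n$. Indeed, its hypotheses give $Sw/n\ge w\ge 2$ for large $n$. If $w\le n/\lg n$, both terms of the minimum are $\Omega(\lg n/\lg(Sw/n))$. If $w>n/\lg n$, then $\lg(Sw/n)=\Omega(\lg n)$ and the claim is merely $T=\Omega(1)$.

The idea is as follows. Cut the memory into blocks so large that $T$ of them hold about $n/4$ bits. If $T$ is small, there are few ways to choose $T$ blocks, so one choice serves a large set of queries whose answer is ``no''. This set is disjoint from the sumset. Because of adaptivity it depends on the input, but it is determined by little more than $n/4$ bits. We show that a random sumset misses a fixed large set with exponentially small probability. A union bound then gives one input whose sumset meets every set that could arise in this way, which is a contradiction.

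\paragraph{Earlier Techniques.}
The outline above is the richness method of Miltersen, Nisan, Safra and Wigderson~\cite{MNSW98}: a fast data structure yields a large monochromatic rectangle, which one then rules out. Counting unordered sets of probes appears in Wang and Yin's version of the method~\cite{WY14}. Bounds with $\lg(Sw/n)$ in the denominator are often obtained by cell sampling, which Panigrahy, Talwar and Wieder~\cite{PTW10} combined with graph expansion and Larsen~\cite{Lar12} refined. Cell sampling underlies the non-adaptive bounds in~\cite{GGHPV20,CL23}, and Yin~\cite{Yin16} used it to strengthen the richness method. Our Lemma~\ref{lem:blocks} is a variant of these arguments in which fixed blocks replace the random sample. Our Lemma~\ref{lem:hit} is an estimate of the kind supplied by Janson's inequality~\cite{Jan90}, and the dichotomy in its proof is in the spirit of Kleitman and Winston's method for counting independent sets~\cite{KW82}. What we add is the observation that these two short steps suffice for adaptive $3$SUM-Indexing.

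\paragraph{Smaller Universes.}
Chung and Larsen also prove their bound for cyclic and XOR groups of order about $n^{1+\delta}$. Replacing Lemma~\ref{lem:hit} by a standard expander construction recovers this too, for all abelian groups.

\begin{theorem}\label{thm:small}
Fix $\delta>0$ and let $G$ be any abelian group with $n^{1+\delta}\le |G|\le n^2$. Every data structure for $3$SUM-Indexing over $G$ with $Sw\ge 2n$ has $T=\Omega(\min\{\lg n/\lg(Sw/n),\ n/w\})$.
\end{theorem}

As before, the second term can be dropped when $S\ge n$. Theorem~\ref{thm:small} is proved in Section~\ref{sec:small} and plays no part in the proof of Theorems~\ref{thm:CL} and~\ref{thm:main}.

\section{Lower Bound for Adaptive Data Structures}\label{sec:main}
This section contains the whole proof of Theorem~\ref{thm:main}. Fix a data structure with $Sw\ge n$ and put
\[
M=(25Sw/n)^T.
\]

\paragraph{Grouping the Cells.}
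The first lemma extracts all that we need from the data structure. It holds in any group.

\begin{lemma}\label{lem:blocks}
If $T\le n/(4w)$, there is a family $\cQ$ of at most $M2^{n/4}$ subsets of $G$ such that, for every input, $G\setminus(A_1+A_2)$ is a union of at most $M$ members of $\cQ$.
\end{lemma}

\begin{proof}
Let $b=\lfloor n/(4Tw)\rfloor\ge n/(8Tw)$ and $K=T\lceil 8Sw/n\rceil$, so that $Kb\ge S$. After adding unused cells, we may split the memory into $K$ blocks of $b$ cells. Any $T$ blocks hold $Tbw\le n/4$ bits, and the number of ways to choose $T$ blocks is
\[
\binom{K}{T}\le (eK/T)^T\le (9eSw/n)^T\le M.
\]
For a set $I$ of $T$ blocks and an assignment $\sigma$ of contents to them, let $Q(I,\sigma)$ be the set of queries whose decision tree, when run on $\sigma$, outputs ``no'' without probing outside $I$. These sets form the family $\cQ$. They do not depend on the input, and there are at most $M2^{n/4}$ of them.

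Now take an input, and let $\sigma_I$ be the contents of the blocks $I$ in its memory. By correctness, $Q(I,\sigma_I)$ consists of exactly those $z\notin A_1+A_2$ whose probes all fall in $I$. The probes of any query fall in some set of $T$ blocks. Hence $G\setminus(A_1+A_2)=\bigcup_I Q(I,\sigma_I)$.
\end{proof}

\paragraph{Random Sumsets.}
The second lemma says that a random sumset is very unlikely to miss a fixed large set. We first use it and then prove it.

\begin{lemma}\label{lem:hit}
Let $Q\subseteq G$ be non-empty, and let $A=\{a_1,\dots,a_n\}$ for independent uniform $a_1,\dots,a_n\in G$. Then
\[
\Pr[(A+A)\cap Q=\emptyset]\le 2^{|G|/|Q|}\,(2/3)^n.
\]
\end{lemma}

\paragraph{Analysis.}
Suppose that Theorem~\ref{thm:main} fails, so that $T\le n/(4w)$ and $M\le n/12$. Take $\cQ$ from Lemma~\ref{lem:blocks}, and call $Q\in\cQ$ \emph{large} if $|Q|\ge 4|G|/n$. By Lemma~\ref{lem:hit} and a union bound, the probability that $A+A$ misses some large member of $\cQ$ is at most
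\[
M2^{n/4}\cdot 2^{n/4}(2/3)^n\le \frac{n}{12}\left(\frac89\right)^{n/2}<1,
\]
where the last step uses $(9/8)^{n/2}\ge e^{n/18}\ge en/18$. So there is a set $A$ whose sumset $A+A$ meets every large member of $\cQ$. Adding elements preserves this property, and we may therefore assume $|A|=n$.

Consider the input $A_1=A_2=A$. Since $G$ is abelian, $|A+A|\le n(n+1)/2\le 2n^2/3\le 2|G|/3$. Thus $G\setminus(A+A)$ has at least $|G|/3$ elements, and it is a union of at most $M$ members of $\cQ$. One of them has size at least $|G|/(3M)\ge 4|G|/n$. It is large and disjoint from $A+A$, a contradiction. This proves Theorem~\ref{thm:main}. \qed

\paragraph{Proof of Lemma~\ref{lem:hit}.}
We add the elements one at a time and watch the set $Q-A$, which later elements must avoid. If this set is large, the next element has a good chance of landing in it. If it is small, the next element is likely to enlarge it. One potential function tracks both effects. For any $A\subseteq G$, let
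\[
\Phi(A)=\begin{cases}2^{-|Q-A|/|Q|} & \text{if } (A+A)\cap Q=\emptyset,\\ 0 & \text{otherwise.}\end{cases}
\]
Then $\Phi(\emptyset)=1$, and adding an element never increases $\Phi$. Fix $A$, let $p=|Q-A|/|G|$, and let $A'=A\cup\{a\}$ for a uniform $a\in G$. We bound $\E[\Phi(A')]$ in two ways.
\begin{enumerate}
\item With probability $p$ we have $a\in Q-A$. In that case $A'+A'$ meets $Q$ and $\Phi(A')=0$. Hence $\E[\Phi(A')]\le(1-p)\,\Phi(A)$.
\item Let $x\in[0,1]$ be the fraction of $q\in Q$ with $q-a\notin Q-A$. Then $|Q-A'|=|Q-A|+x|Q|$, so $\Phi(A')\le 2^{-x}\Phi(A)\le(1-x/2)\,\Phi(A)$ by convexity of $2^{-x}$. Each $q-a$ is uniform in $G$, so $\E[x]=1-p$. Hence $\E[\Phi(A')]\le\frac{1+p}{2}\,\Phi(A)$.
\end{enumerate}
Using the first bound if $p\ge 1/3$ and the second otherwise, we get $\E[\Phi(A')]\le\frac23\Phi(A)$. After $n$ steps, the random set $A$ of the lemma thus has $\E[\Phi(A)]\le(2/3)^n$. Whenever $A+A$ misses $Q$ we have $\Phi(A)\ge 2^{-|G|/|Q|}$, so the lemma follows from Markov's inequality. \qed

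\section{Lower Bound for Smaller Universes}\label{sec:small}
We turn to Theorem~\ref{thm:small}, and assume throughout that $n$ is large in terms of $\delta$. When $|G|$ is much smaller than $n^2$, a random sumset covers the whole group. We therefore choose only $A_1$ at random, and build $A_2$ from a small set $B$ that expands every large set. The existence of $B$ is the abelian case of a theorem of Alon and Roichman~\cite{AR94}, combined with the expander mixing lemma. We include the standard proof at the end of the section.

\begin{lemma}\label{lem:expand}
Let $k\ge 1$ be an integer and $\lambda=\sqrt{4\ln(5|G|)/k}$. There is a set $B\subseteq G$ with $|B|\le k$ such that every $Q\subseteq G$ satisfies $|Q|\cdot|G\setminus(Q-B)|\le\lambda^2|G|^2$.
\end{lemma}

\paragraph{Constructing $A_2$.}
Apply Lemma~\ref{lem:expand} with $k=\lfloor|G|/(8n)\rfloor$, which lies between $1$ and $n$. We must pad $B$ to size $n$ without creating too many sums. Choose a surjective homomorphism from $G$ to some $\Z_r$ with $r\ge 2$, and let $X$ be the preimage of $\{0,\dots,\lceil r/4\rceil-1\}$. Then $|X|\ge|G|/4\ge n$. Also $|X+X|\le 3|G|/4$, because $2\lceil r/4\rceil-1\le(r+1)/2\le 3r/4$. Form $A_2$ by adding elements of $X$ to $B$ until it has size $n$. Every $A_1\subseteq X$ of size $n$ then satisfies
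\begin{equation}\label{eq:few}
|A_1+A_2|\le|A_1+B|+|X+X|\le 7|G|/8.
\end{equation}

\paragraph{Constructing $A_1$.}
Let $M=(25Sw/n)^T$ as before, and suppose that $T\le n/(4w)$ and $M\le 1/(64\lambda^2)$. In particular $M\le k\le n$. Take $\cQ$ from Lemma~\ref{lem:blocks}, and this time call $Q\in\cQ$ large if $|Q|\ge 8\lambda^2|G|$. For large $Q$, Lemma~\ref{lem:expand} shows that at most $|G|/8\le|X|/2$ elements lie outside $Q-B$. Hence $n$ independent uniform elements of $X$ all avoid $Q-B$ with probability at most $2^{-n}$. Since $M2^{n/4}\cdot 2^{-n}<1$, some outcome meets $Q-B$ for every large $Q$. Pad it inside $X$ to a set $A_1$ of size $n$. Then $A_1+A_2$ meets every large member of $\cQ$.

\paragraph{Analysis.}
By~\eqref{eq:few} and Lemma~\ref{lem:blocks}, some member of $\cQ$ is disjoint from $A_1+A_2$ and has size at least $|G|/(8M)\ge 8\lambda^2|G|$. This contradicts the choice of $A_1$. So either $T>n/(4w)$, or
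\[
(25Sw/n)^T>\frac{1}{64\lambda^2}=\frac{k}{256\ln(5|G|)}=\Omega(n^{\delta}/\lg n).
\]
Taking logarithms proves Theorem~\ref{thm:small}. \qed

\paragraph{Proof of Lemma~\ref{lem:expand}.}
Hoeffding's inequality~\cite{Hoe63} states that the average of $k$ independent mean-zero variables in $[-1,1]$ has absolute value at least $t$ with probability at most $2e^{-kt^2/2}$. Draw $b_1,\dots,b_k\in G$ independently and uniformly, and for each character $\chi$ of $G$ put $\mu(\chi)=\frac1k\sum_j\chi(b_j)$. For non-trivial $\chi$, apply the inequality with $t=\lambda/\sqrt2$ to the real and imaginary parts of $\mu(\chi)$. This gives $\Pr[|\mu(\chi)|>\lambda]\le 4e^{-k\lambda^2/4}=4/(5|G|)$. We may therefore fix $B=\{b_1,\dots,b_k\}$ so that $|\mu(\chi)|\le\lambda$ for all non-trivial $\chi$.

Let $f$ and $g$ be the indicator functions of $Q$ and $G\setminus(Q-B)$, with means $\alpha$ and $\beta$. Write $\hat f(\chi)=\E_y[f(y)\overline{\chi(y)}]$ for uniform $y\in G$, and likewise $\hat g$. Since $f(y+b_j)g(y)=0$ for all $y$ and $j$,
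\[
0=\frac1k\sum_j\E_y[f(y+b_j)g(y)]=\sum_\chi\hat f(\chi)\,\overline{\hat g(\chi)}\,\mu(\chi).
\]
The trivial character contributes $\alpha\beta$. By Cauchy--Schwarz and Parseval, the others contribute at most $\lambda\sqrt{\alpha\beta}$ in absolute value. Hence $\alpha\beta\le\lambda^2$. \qed

\end{document}
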